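\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sec}{\operatorname{Sec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A direct proof of the Harnack inequality]{A direct proof of the parabolic Harnack inequality on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Harnack inequality of Kim and Lee for viscosity solutions of uniformly parabolic equations in nondivergence form, on a manifold whose sectional curvature is bounded from below. One change of variables and Fubini's theorem bound the integral of a small power of a supersolution by half of itself plus the data. The proof needs no barrier, no Calder\'on--Zygmund decomposition and no iteration over level sets. The same computation gives the weak Harnack inequality and the elliptic versions of both inequalities.
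\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper gives a new proof of the Harnack inequality for viscosity solutions of uniformly parabolic equations
\begin{equation}\label{eq-main}
F(D^2u)-\p_tu=f
\end{equation}
on a smooth, complete Riemannian manifold $(M,g)$ of dimension $n$. Here $D^2u$ is the Riemannian Hessian in the space variable. In $\R^n$ the inequality is due to Krylov and Safonov \cite{KS}, and to L.~Wang \cite{W} for viscosity solutions.

For elliptic equations on manifolds, the theory began with Cabr\'e \cite{Ca}. Assuming nonnegative sectional curvature, he touched the solution by squared distance functions and applied the area formula to the map from contact points to vertices. Kim \cite{K} weakened the curvature hypothesis, and Wang and Zhang \cite{WZ} allowed a negative lower bound.

For parabolic equations, classical solutions were treated in \cite{KKL}. Kim and Lee \cite{KL} then proved the inequality for viscosity solutions when $\Sec\geq-\kappa$. Their proof combines an Aleksandrov--Bakelman--Pucci (ABP) estimate for a space-time normal map with a barrier, which must be smoothed across the cut locus. The resulting measure estimate is iterated by a parabolic Calder\'on--Zygmund decomposition built on Christ's cubes.

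Several parts of this scheme have been simplified in $\R^n$. Savin \cite{Sa} and Y.~Wang \cite{Wy} work directly with contact sets of paraboloids. Mooney \cite{Mo} removed the covering argument in the elliptic case, and Sen \cite{Se} recently did so in the parabolic case with $f=0$. These two papers are the closest to ours in purpose. Both compare envelopes of paraboloids with geometrically increasing openings, use a barrier to keep contact points in the domain, and conclude by an induction with a dichotomy near the boundary. They also give $W^{2,\epsilon}$ estimates, which we do not consider. The adjoint method presented in \cite{LMM} replaces the ABP step and retains the barrier and the covering.

As usual, the equation is used only through Pucci's operators. For $0<\lambda\leq\Lambda$ and a symmetric endomorphism $S$ of $T_xM$, let
\[
\cM^-(S):=\min_{\lambda I\leq A\leq\Lambda I}\tr(AS),\qquad \cM^+(S):=-\cM^-(-S).
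\]

\begin{definition}
Let $f$ be continuous. A continuous function $u$ belongs to $\overline\cS_P(f)$ if $\cM^-(D^2u)-\p_tu\leq f$ in the viscosity sense. It belongs to $\cS_P^*(f)$ if both $u$ and $-u$ belong to $\overline\cS_P(|f|)$. The elliptic classes $\overline\cS_E(f)$ and $\cS^*_E(f)$ are defined by omitting the time variable.
\end{definition}

If $F$ has ellipticity constants $\lambda,\Lambda$ and $F(0)=0$, then every viscosity solution of \eqref{eq-main} lies in $\cS_P^*(f)$.

We describe our argument for $f=0$, ignoring cutoff functions. Take a small $\ve>0$ and put $p=\lambda\ve$ and $w(x,t)=u(x,\ve t)^p$. For each point $(y,s)$ and each later time $t$, consider the paraboloid with base $B_{\sqrt{t-s}}(y)$, and let $W(y,s,t)$ be the greatest height at which it fits under $w(\cdot,t)$. This height starts at $w(y,s)$. At the final time it is controlled by the value of $w$ at one fixed point. So it suffices to estimate the total loss of height. The rate of loss is at most $2h(x,t)$, where $x$ is the contact point and
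\[
h:=\frac{|\D w|^2}{4w}-\p_tw .
\]
Whenever height is being lost, the equation bounds the Jacobian of $x\mapsto y$ and gives $(t-s)h\leq C\ve w$. The key observation is that \emph{$h(x,t)$ does not depend on $s$}. A given point $(x,t)$ therefore causes a loss only for $s$ in an interval of length $C\ve w/h$, and its total contribution is at most $C\ve w(x,t)$. Integrating, we get
\[
\int w\leq C\,w(\text{final point})+C\ve\int w,
\]
and the last term is absorbed. This single estimate, Proposition \ref{prop-key}, replaces the ABP estimate, the barrier, the decomposition and the iteration.

Several ingredients are borrowed. The use of small powers of $u$ goes back to Moser \cite{Mos}, and absorption through the choice of an exponent also appears in \cite{LMM}. The function $W$ is a multiplicative variant of the Hopf--Lax formula. The bound on $h$ is an inequality of Li--Yau type \cite{LY}. For viscosity solutions of certain homogeneous equations such inequalities hold everywhere \cite{JL}, whereas we need one only at contact points. The Jacobian computation adapts those of \cite{Ca,CMS}. The regularization in Section \ref{sec-conv} and the passage from the weak to the full Harnack inequality are known arguments, which we prove in full. What we believe to be new is the integration over the starting time $s$ and the resulting proof of Proposition \ref{prop-key}.

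To state the results, let $|E|$ denote the volume of $E$, and write
\[
\fint_Ef:=\frac1{|E|}\int_Ef,\qquad K_r(x_0,t_0):=B_r(x_0)\times(t_0-r^2,t_0].
\]
In all four theorems, $\Sec\geq-\kappa$ on $M$ with $\kappa\geq0$, and $0<R\leq R_0$. The constants $C>0$ and $p\in(0,1)$ depend only on $n,\lambda,\Lambda$ and $\sqrt\kappa R_0$.

\begin{thm}[Parabolic Harnack inequality]\label{thm-PHI}
If $u\geq0$ belongs to $\cS_P^*(f)$ in $K_{2R}(x_0,4R^2)$, then
\[
\sup_{K_R(x_0,2R^2)}u\leq C\bigg\{\inf_{K_R(x_0,4R^2)}u+R^2\Big(\fint_{K_{2R}(x_0,4R^2)}|f|^{n+1}\Big)^{\frac1{n+1}}\bigg\}.
\]
\end{thm}

\begin{thm}[Weak Harnack inequality]\label{thm-WPHI}
If $u\geq0$ belongs to $\overline\cS_P(f)$ in $K_{2R}(x_0,4R^2)$, then
\[
\Big(\fint_{K_R(x_0,2R^2)}u^p\Big)^{\frac1p}\leq C\bigg\{\inf_{K_R(x_0,4R^2)}u+R^2\Big(\fint_{K_{2R}(x_0,4R^2)}(f^+)^{n+1}\Big)^{\frac1{n+1}}\bigg\}.
\]
\end{thm}

\begin{thm}[Elliptic Harnack inequality]\label{thm-EHI}
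If $u\geq0$ belongs to $\cS_E^*(f)$ in $B_{2R}(x_0)$, then
\[
\sup_{B_R(x_0)}u\leq C\bigg\{\inf_{B_R(x_0)}u+R^2\Big(\fint_{B_{2R}(x_0)}|f|^{n}\Big)^{\frac1n}\bigg\}.
\]
\end{thm}

\begin{thm}[Elliptic weak Harnack inequality]\label{thm-WEHI}
If $u\geq0$ belongs to $\overline\cS_E(f)$ in $B_{2R}(x_0)$, then
\[
\Big(\fint_{B_R(x_0)}u^p\Big)^{\frac1p}\leq C\bigg\{\inf_{B_R(x_0)}u+R^2\Big(\fint_{B_{2R}(x_0)}(f^+)^{n}\Big)^{\frac1n}\bigg\}.
\]
\end{thm}

Theorems 1.1--1.4 of \cite{KL} have the exponents $n\theta+1$ and $n\theta$ in place of $n+1$ and $n$, where $\theta=1+\log_2\cosh(8\sqrt\kappa R_0)\geq1$. They follow from the theorems above by H\"older's inequality. The smaller exponents come simply from using volume comparison in the form \eqref{eq-BG} rather than through the doubling constant.

Section \ref{sec-pre} lists the standard facts that we use, and Section \ref{sec-conv} reduces matters to smooth functions. Section \ref{sec-PHI} contains the main estimate and the proofs of Theorems \ref{thm-PHI} and \ref{thm-WPHI}. Section \ref{sec-EHI} treats the elliptic case.

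\section{Preliminaries}\label{sec-pre}

Replacing $g$, $t$ and $f$ by $g/R^2$, $t/R^2$ and $R^2f$, we may assume that $R=1$. The curvature is then at least $-\kappa R_0^2$, and from now on we write $\kappa$ for $\kappa R_0^2$. A constant is \emph{uniform} if it depends only on $n,\lambda,\Lambda,\kappa$. The letters $c$ and $C$ denote positive uniform constants.

\subsection{Riemannian geometry}
Write $d_y=d(\cdot,y)$. If $x\notin\Cut(y)$, then $d^2$ and $(x',y')\mapsto\exp_{x'}^{-1}y'$ are smooth near $(x,y)$, and $\D(d_y^2/2)(x)=-X$, where $X=\exp_x^{-1}y$. If moreover $d(x,y)\leq3$, the Hessian and Bishop comparison theorems give
\begin{equation}\label{eq-comp}
D^2d_y^2(x)\leq Cg,\qquad |\det(d\exp_x)_X|\leq C.
\end{equation}
The Bishop--Gromov theorem gives
\begin{equation}\label{eq-BG}
|B_\rho(x)|\leq C(\rho/r)^n|B_r(x)|\qquad\text{for }0<r\leq\rho\leq5.
\end{equation}
Let $\gamma:[0,1]\to M$ be a minimizing geodesic from $x$ to $y$, and let $L_r$ be parallel transport along $\gamma|_{[0,r]}$. The first and second variation formulas for the energy of the curves $r\mapsto\exp_{\gamma(r)}L_r\xi$ give
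\begin{equation}\label{eq-var}
d^2(\exp_x\xi,\exp_yL_1\xi)\leq d^2(x,y)\,(1+\kappa|\xi|^2)+o(|\xi|^2)\qquad\text{as }\xi\to0.
\end{equation}
See \cite{P} for these facts. By \cite[Proposition 2.5]{CMS}, the second difference quotients of $d_y^2$ along geodesics through $x$ are unbounded from below when $x\in\Cut(y)$. We use this in the following form.

\begin{lemma}\label{lem-cut}
If a smooth function touches $d_y^2$ from below at $x$, then $x\notin\Cut(y)$.
\end{lemma}

From \cite{EG} we use two theorems. By Aleksandrov's theorem, a function that is locally semiconcave in coordinates has a second order Taylor expansion almost everywhere. By the area formula, if $T$ is a smooth map from an open subset of $M$ into $M$, and the set $A$ and the function $G\geq0$ are Borel, then
\begin{equation}\label{eq-area}
\int_{T(A)}G\leq\int_A(G\circ T)\Jac T,\qquad\text{where }\Jac T:=|\det dT|.
\end{equation}

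\subsection{Viscosity solutions}
We say that $\cM^-(D^2u)-\p_tu\leq f$ in the viscosity sense if $\cM^-(D^2\varphi)-\p_t\varphi\leq f$ at every interior point where a smooth function $\varphi$ touches $u$ from below in a full space-time neighborhood. The definition in \cite{KL} admits more test functions, so the supersolutions considered there are supersolutions in our sense. We will use the homogeneity of $\cM^-$ and the inequalities
\begin{equation}\label{eq-pucci}
\cM^-(S)+\lambda\tr S'\leq\cM^-(S+S')\leq\cM^-(S)+\Lambda\tr S'\qquad\text{for }S'\geq0.
\end{equation}

\section{Inf-convolution and smoothing}\label{sec-conv}

The next lemma combines Jensen's inf-convolution \cite{J}, parallel transport as in \cite{AFS,KL}, and mollification as in \cite{Ca,KL}.

\begin{lemma}\label{lem-smooth}
Let $u\in\overline\cS_P(f)$ in an open set $U\subset M\times\R$, with $f\geq0$. Let $Q\subset U$ be compact and $1\leq m<\infty$. Then there are smooth functions $u_k$ near $Q$ such that $u_k\to u$ uniformly on $Q$ and
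\[
\limsup_{k\to\infty}\big\|\big(\cM^-(D^2u_k)-\p_tu_k\big)^+\big\|_{L^m(Q)}\leq\|f\|_{L^m(Q)}.
\]
\end{lemma}

\begin{proof}
Fix a compact neighborhood $Q'\subset U$ of $Q$. For $(x,t)\in Q'$ put
\[
u_\delta(x,t):=\min_{(y,s)\in Q'}\Big\{u(y,s)+\frac{d^2(x,y)+(t-s)^2}{2\delta}\Big\}.
\]
A minimizer satisfies $d^2(x,y)+(t-s)^2\leq2\delta\,(u(x,t)-u(y,s))$. The right side is $O(\delta)$, and hence $o(\delta)$ by uniform continuity of $u$. So $u_\delta\to u$ uniformly. For small $\delta$ and $(x,t)$ near $Q$, the minimizers are interior to $Q'$, and only pairs $(x,y)$ close to the diagonal matter. Since $d^2$ is smooth there, $u_\delta$ is locally a minimum of functions with equibounded second derivatives, and so it is locally semiconcave.

Let $(x,t)\in Q$ be a point where $u_\delta$ has a second order expansion, and let $(y,s)$ be a minimizer. The definition of $u_\delta$ and \eqref{eq-var} give
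\begin{multline*}
u(\exp_yL_1\xi,s+\sigma)-u(y,s)\\
\geq u_\delta(\exp_x\xi,t+\sigma)-u_\delta(x,t)-\frac{\kappa d^2(x,y)}{2\delta}|\xi|^2-o(|\xi|^2).
\end{multline*}
For each $\eta>0$, the Taylor polynomial of the right side minus $\eta(|\xi|^2+\sigma^2)$ is thus a test function for $u$ at $(y,s)$, written in normal coordinates. Let $\eta\to0$. Since $L_1$ is an isometry, \eqref{eq-pucci} yields
\begin{equation}\label{eq-udelta}
\big(\cM^-(D^2u_\delta)-\p_tu_\delta\big)(x,t)\leq f(y,s)+\frac{n\Lambda\kappa\,d^2(x,y)}{\delta}=f(x,t)+o(1),
\end{equation}
uniformly as $\delta\to0$.

Now fix $\delta$. Mollify $u_\delta$ in finitely many charts at scale $1/j$, and glue the results by a fixed partition of unity to get smooth functions $v_j$ near $Q$. They converge uniformly to $u_\delta$. By semiconcavity, their first derivatives are bounded and their Hessians are bounded from above, independently of $j$. Their first and second derivatives converge to those of $u_\delta$ wherever $u_\delta$ has a second order expansion. Hence $(\cM^-(D^2v_j)-\p_tv_j)^+$ is bounded and converges almost everywhere to $(\cM^-(D^2u_\delta)-\p_tu_\delta)^+$. Dominated convergence, \eqref{eq-udelta} and a diagonal choice of $\delta$ and $j$ finish the proof.
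\end{proof}

\section{Parabolic Harnack inequality}\label{sec-PHI}

\subsection{A priori estimate}
We begin with a computation at a single contact point. It involves neither time nor the equation.

\begin{lemma}\label{lem-contact}
Let $0<\tau\leq9$, and let $w>0$ be smooth on an open set containing $B_{\sqrt\tau}(y)$. On that set define the smooth map
\begin{equation}\label{eq-T}
T(x):=\exp_x\frac{\tau\D w}{w+\sqrt{w^2+\tau|\D w|^2}},
\end{equation}
which does not depend on $y$. Suppose that $w/(1-d_y^2/\tau)$ attains its minimum $W$ over $B_{\sqrt\tau}(y)$ at $x$, and put $q:=d^2(x,y)/\tau$. Then $T(x)=y$, and there is a number $a\geq0$ such that, at $x$,
\begin{gather}
\frac{|\D w|^2}{4w}=\frac W\tau\,\frac q{1-q},\qquad \cM^-(D^2w)\geq\lambda a-C_0\frac W\tau,\label{eq-contact}\\
\Jac T\leq C(1-q)\Big(\frac{\tau a}W\Big)^n,\label{eq-jac}
\end{gather}
where $C_0$ and $C$ are uniform.
\end{lemma}

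\begin{proof}
The paraboloid $P:=W(1-d_y^2/\tau)$ touches $w$ from below at $x$. Equivalently, $\tau(1-w/W)$ touches $d_y^2$ from below, so $x\notin\Cut(y)$ by Lemma \ref{lem-cut}. With $X:=\exp_x^{-1}y$, we have at $x$
\[
w=W(1-q),\qquad\D w=\frac{2W}\tau X,\qquad S:=D^2(w-P)\geq0.
\]
Put $a:=\tr S$. Then \eqref{eq-contact} follows from these relations, \eqref{eq-comp} and \eqref{eq-pucci}.

In each tangent space, $\Psi(Y):=2Y/(\tau-|Y|^2)$ maps the ball $\{|Y|^2<\tau\}$ diffeomorphically onto the whole space, and \eqref{eq-T} says that $T=\exp\Psi^{-1}(\D\log w)$. Since $\D\log w(x)=\Psi(X)$, we get $T(x)=y$. For $x'$ near $x$ we have
\[
\D\log w(x')=\Psi\big(\exp_{x'}^{-1}T(x')\big),\qquad \D\log P(x')=\Psi\big(\exp_{x'}^{-1}y\big).
\]
Subtract these identities and differentiate at $x'=x$. Since $w$ and $P$ agree to first order at $x$, we obtain
\[
\frac Sw=D^2\log\frac wP=d\Psi_X\circ(d\exp_x)_X^{-1}\circ dT_x.
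\]
The eigenvalues of $d\Psi_X$ are $\frac2{\tau(1-q)}$, taken $n-1$ times, and $\frac2{\tau(1-q)}\cdot\frac{1+q}{1-q}$. Therefore
\[
\Jac T(x)=|\det(d\exp_x)_X|\;\frac{1-q}{1+q}\;\det\Big(\frac{\tau S}{2W}\Big),
\]
and \eqref{eq-jac} follows from \eqref{eq-comp} and $\det S\leq a^n$.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{prop-key}
There is a uniform $\ve\in(0,1)$ with $\lambda\ve\leq1/2$ for which the following holds. Let $w$ be smooth near $Q:=\overline B_5(x_1)\times[-9,0]$, and let $f\geq0$ be continuous on $Q$. Suppose that
\begin{equation}\label{eq-HJ}
w\geq1,\qquad\frac{|\D w|^2}{2w}-\p_tw+\ve\cM^-(D^2w)\leq\ve f\qquad\text{in }Q.
\end{equation}
Then
\[
\int_{B_1(x_1)\times(-8,-6)}w\leq C\,|B_2(x_1)|\,w(x_1,0)+C\int_Qf^{n+1}.
\]
\end{prop}

\begin{proof}
The constants in this proof are independent of $\ve\in(0,1)$, which is fixed at the end. The cutoff function
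\[
\zeta(x,t):=\min\big\{1,\ (2-d(x,x_1))^+,\ (2-|t+7|)^+\big\}
\]
equals $1$ on $B_1(x_1)\times(-8,-6)$ and is supported in $\Sigma:=\overline B_2(x_1)\times[-9,-5]$.

\smallskip
\emph{Step 1: the height of a spreading paraboloid.}
For $(y,s)\in\Sigma$ and $s<t\leq0$, write $\tau:=t-s\leq9$. Then $B_{\sqrt\tau}(y)\subset B_5(x_1)$, and we define
\[
W(y,s,t):=\min_{x\in B_{\sqrt\tau}(y)}\frac{w(x,t)}{1-d^2(x,y)/\tau},\qquad E(y,s,t):=\big(\zeta(y,s)+\sqrt\tau\big)W(y,s,t).
\]
The term $\sqrt\tau$ in $E$ will absorb the error caused by the cutoff. The function $W$ is locally Lipschitz, because $1/W$ is the maximum of $(1-d^2(x,y)/\tau)^+/w(x,t)$ over $x\in\overline B_5(x_1)$. It lies between $\inf_{B_{\sqrt\tau}(y)}w(\cdot,t)$ and $w(y,t)$, so $E\to(\zeta w)(y,s)$ as $t\downarrow s$. At $t=0$ we have $\tau\geq5$, and the choice $x=x_1$ gives $W\leq5w(x_1,0)$. Let $G:=(-\p_tE)^+$ where this derivative exists, and $G:=0$ elsewhere. Since $\zeta+\sqrt\tau\leq4$, we get
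\begin{equation}\label{eq-ftc}
(\zeta w)(y,s)\leq20\,w(x_1,0)+\int_s^0G(y,s,t)\,dt.
\end{equation}

\emph{Step 2: the rate of loss.}
Put $h:=|\D w|^2/(4w)-\p_tw$. Fix $(y,s,t)$ with $t<0$ and $G>0$, so that $\p_tW$ exists and is negative. Let $x$ be a minimizer in the definition of $W$, and let $T,q,a$ be given by Lemma \ref{lem-contact} for $w(\cdot,t)$. Below, $w$, $h$ and $f$ are evaluated at $(x,t)$. The function $t'\mapsto w(x,t')/(1-d^2(x,y)/(t'-s))$ touches $W(y,s,\cdot)$ from above at $t$, so the two have the same derivative there. Using \eqref{eq-contact}, we find
\begin{equation}\label{eq-rate}
0<-(1-q)\,\p_tW=\frac{Wq}\tau-\p_tw\leq h.
\end{equation}
Inserting \eqref{eq-contact} into \eqref{eq-HJ} gives
\begin{equation}\label{eq-three}
h+\frac W\tau\,\frac q{1-q}+\ve\lambda a\leq C_1\ve\max\Big\{\frac W\tau,f\Big\},\qquad C_1:=C_0+1.
\end{equation}
All three terms on the left are nonnegative. We require $C_1\ve\leq1/8$ and distinguish two cases.

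Suppose that $f\leq W/\tau$. Then \eqref{eq-three} and \eqref{eq-jac} give
\[
q\leq\tfrac12,\qquad\tau h\leq C_1\ve W\leq2C_1\ve w,\qquad\Jac T(x)\leq C.
\]
Since $d(x,y)<\sqrt\tau$, we have $\zeta(y,s)\leq\zeta(x,t)+\min\{1,\max\{\sqrt\tau,\tau\}\}\leq\zeta(x,t)+\sqrt\tau$. By \eqref{eq-rate} and $\tau h\leq W/8$,
\[
G\leq2h\big(\zeta(x,t)+2\sqrt\tau\big)-\frac W{2\sqrt\tau}\leq2h\,\zeta(x,t).
\]

Suppose instead that $f>W/\tau$. Then \eqref{eq-three} gives $h+a\leq Cf$, and \eqref{eq-rate} gives $G\leq4h/(1-q)$. Since $\tau/W\leq9$, \eqref{eq-jac} yields $G\Jac T(x)\leq Cf^{n+1}$.

In both cases $T(x)=y$ and
\begin{equation}\label{eq-point}
G(y,s,t)\Jac T(x)\leq H(x,t,\tau):=C\,\zeta h\,\mathbf 1_{\{0<\tau h\leq2C_1\ve w\}}+Cf^{n+1},
\end{equation}
where all functions on the right are evaluated at $(x,t)$.

\smallskip
\emph{Step 3: integration.}
For fixed $s$ and $t$, the map $T$ is one smooth map on $B_5(x_1)$. Extend $G(\cdot,s,t)$ by zero to $M$, and let $A$ be the set of $x\in B_5(x_1)$ with $G(T(x),s,t)\Jac T(x)\leq H(x,t,\tau)$. By Step 2, $T(A)$ contains $\{G(\cdot,s,t)>0\}$. So \eqref{eq-area} gives
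\[
\int_MG(y,s,t)\,dy\leq\int_{B_5(x_1)}H(x,t,t-s)\,dx.
\]
We integrate this in $s$ and $t$, taking the integral in $\tau=t-s$ first on the right. As $h$ and $w$ do not depend on $\tau$,
\[
\int_0^\infty h\,\mathbf 1_{\{0<\tau h\leq2C_1\ve w\}}\,d\tau\leq2C_1\ve w.
\]
Therefore \eqref{eq-ftc}, integrated over $\Sigma$, becomes
\[
\int_Q\zeta w\leq20\,|\Sigma|\,w(x_1,0)+C\ve\int_Q\zeta w+C\int_Qf^{n+1}.
\]
Choose $\ve$ so that also $C\ve\leq1/2$ and $\lambda\ve\leq1/2$, and absorb the middle term.
\end{proof}

\subsection{Harnack inequalities for viscosity solutions}
We keep this value of $\ve$ and set $p:=\lambda\ve\leq1/2$. Put $\Omega:=B_2(x_0)\times(0,4)$. For $z=(x,t)$ and $0<r\leq1$, let
\[
Q_r(z):=\overline B_{5r}(x)\times[t-9\ve r^2,t],\qquad Q_r^-(z):=B_r(x)\times(t-8\ve r^2,t-6\ve r^2).
\]
If $x\in B_2(x_0)$, then $B_2(x_0)\subset B_4(x)$, so \eqref{eq-BG} gives
\begin{equation}\label{eq-vol}
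|B_r(x)|\geq cr^n|B_2(x_0)|,\qquad|Q_r^-(z)|\geq cr^{n+2}|\Omega|.
\end{equation}
Replacing $f$ by $f^+$ in Theorem \ref{thm-WPHI} and by $|f|$ in Theorem \ref{thm-PHI}, we assume that $f\geq0$. We write $\|f\|:=(\fint_\Omega f^{n+1})^{1/(n+1)}$, which we may assume to be finite.

\begin{lemma}\label{lem-local}
Let $u\in\overline\cS_P(f)$ in $\Omega$. If $Q_r(z)\subset\Omega$ and $u\geq0$ in $Q_r(z)$, then
\[
\fint_{Q_r^-(z)}u^p\leq C\big(u(z)+\|f\|\big)^p.
\]
\end{lemma}

\begin{proof}
It suffices to prove the estimate with $\|f\|$ replaced by
\[
b:=r^2\Big(\fint_{Q_r(z)}f^{n+1}\Big)^{\frac1{n+1}},
\]
because $b\leq Cr^{n/(n+1)}\|f\|$ by \eqref{eq-vol}. The new estimate is invariant under scaling, and the metric $g/r^2$ still has $\Sec\geq-\kappa$. So we may assume that $r=1$ and $z=(x_1,0)$. By Lemma \ref{lem-smooth}, we may also assume that $u$ is smooth, after adding to the approximations constants that tend to zero and keep them nonnegative.

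Take $N>u(z)+b$, and set $v:=1+u/N$ and $w(x,t):=v(x,\ve t)^p$. Then
\[
\frac{pw}v\,D^2v=D^2w+\frac{1-p}p\,\frac{\D w\otimes\D w}w,\qquad\frac{pw}v\,\p_tv=\frac1\ve\,\p_tw.
\]
Multiply the inequality $\cM^-(D^2v)-\p_tv\leq f/N$ by $\ve pw/v$, which is at most $\ve$. By \eqref{eq-pucci} and $p=\lambda\ve$,
\[
\ve\cM^-(D^2w)+(1-p)\frac{|\D w|^2}w-\p_tw\leq\frac{\ve f(x,\ve t)}N.
\]
Thus \eqref{eq-HJ} holds with the source $f(x,\ve t)/N$, whose $(n+1)$st power has average at most $1$ on $Q$. Also $w(x_1,0)\leq2$. Proposition \ref{prop-key} and \eqref{eq-BG} give $\fint_{Q_1^-(z)}(u/N)^p\leq C$. Now let $N\downarrow u(z)+b$.
\end{proof}

Lemma \ref{lem-local} is already a weak Harnack inequality. A chain of bounded length converts its cylinders into those of Theorem \ref{thm-WPHI}.

\begin{proof}[Proof of Theorem \ref{thm-WPHI}]
Let $K:=\overline B_{3/2}(x_0)\times[\frac12,\frac52]$. By \eqref{eq-vol}, it suffices to show that
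\begin{equation}\label{eq-weak}
\int_Ku^p\leq C\,|\Omega|\,\Big(\inf_{K_1(x_0,4)}u+\|f\|\Big)^p.
\end{equation}
Fix $z_0=(y_0,t_0)\in B_1(x_0)\times(3,4)$ and $(\bar y,\bar t)\in K$. For an integer $N$, define $r$ by $7\ve r^2N=t_0-\bar t\in[\frac12,\frac72]$. Fix a uniform $N$ so large that $r\leq1/20$ and $Nr\geq8$ for all such points. In particular $r\geq c$. Join $y_0$ to $x_0$, and $x_0$ to $\bar y$, by minimizing geodesics. This path lies in $\overline B_{3/2}(x_0)$ and has length at most $5/2$, so it contains points $y_0,y_1,\dots,y_N=\bar y$ with $d(y_j,y_{j+1})\leq r/3$. Put
\[
t_j:=t_0-7\ve r^2j,\qquad D_j:=B_{r/3}(y_j)\times\big(t_j-\tfrac12\ve r^2,\ t_j+\tfrac12\ve r^2\big).
\]
Suppose that $j=0$, or that $1\leq j<N$ and a point $z_j\in D_j$ has been chosen. Then $D_{j+1}\subset Q_r^-(z_j)$ and $Q_r(z_j)\subset\Omega$, and $|D_{j+1}|\geq c|\Omega|$ by \eqref{eq-vol}. By Lemma \ref{lem-local} we can choose $z_{j+1}\in D_{j+1}$ with
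\[
u(z_{j+1})^p\leq\fint_{D_{j+1}}u^p\leq C\big(u(z_j)+\|f\|\big)^p.
\]
After $N$ steps we obtain $\int_{D_N}u^p\leq C|\Omega|(u(z_0)+\|f\|)^p$. The cylinder $D_N$ is centered at the arbitrary point $(\bar y,\bar t)\in K$, and its radius and height are at least $c$. By \eqref{eq-vol}, a uniformly bounded number of these cylinders cover $K$. Summing, and taking the infimum over $z_0$, we get \eqref{eq-weak}.
\end{proof}

The last step is the usual choice of a weighted maximum point; compare \cite{KS} and \cite[Chapter 4]{CC}.

\begin{proof}[Proof of Theorem \ref{thm-PHI}]
Put $\beta:=(n+2)/p$ and $I:=\inf_{K_1(x_0,4)}u+\|f\|$, and let
\[
\rho(x,t):=\min\big\{\tfrac32-d(x,x_0),\ t-\tfrac12\big\}.
\]
Let $z$ maximize $\rho^\beta u$ over $K$. We may assume that the maximum is positive. Set $m:=u(z)$ and $r:=\sigma\rho(z)/5$, where $\sigma\in(0,1)$ will be chosen below. Since $9\ve r^2\leq5r$, we have $\rho\geq(1-\sigma)\rho(z)$ on $Q_r(z)$. Hence $Q_r(z)\subset K$, and
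\[
v:=(1-\sigma)^{-\beta}m-u\geq0\qquad\text{in }Q_r(z).
\]
Moreover $v\in\overline\cS_P(f)$, and $m^p\leq(u+v)^p\leq u^p+v^p$ in $Q_r(z)$. Average this inequality over $Q_r^-(z)$. Using \eqref{eq-weak} and \eqref{eq-vol} for $u$, and Lemma \ref{lem-local} for $v$, we get
\[
m^p\leq Cr^{-n-2}I^p+C\big((1-\sigma)^{-\beta}-1\big)^pm^p+C\|f\|^p,
\]
with $C$ independent of $\sigma$. Fix a uniform $\sigma$ so small that the middle term is at most $m^p/2$. Then $\rho(z)^{n+2}m^p\leq CI^p$, that is, $\max_K\rho^\beta u\leq CI$. Since $\rho\geq1/2$ on $K_1(x_0,2)$, the theorem follows.
\end{proof}

\section{Elliptic Harnack inequality}\label{sec-EHI}

\begin{proof}[Proof of Theorems \ref{thm-EHI} and \ref{thm-WEHI}]
Regard $u$ and $f$ as functions on $K_2(x_0,4)$ that do not depend on time. A test function touching $u$ has zero time derivative at the contact point, so $u$ lies in the corresponding parabolic class. It remains to lower the exponent from $n+1$ to $n$.

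If $\p_tw=0$ in Proposition \ref{prop-key}, then \eqref{eq-rate} gives $-(1-q)\p_tW\leq W/\tau$. In the second case of Step 2 we therefore have
\[
G\Jac T(x)\leq C\,\frac W\tau\Big(\frac{\tau f}W\Big)^n\leq Cf^n.
\]
So the proposition holds with $f^n$ in place of $f^{n+1}$. The proof of Lemma \ref{lem-smooth}, with the time variable omitted and $m=n$, gives approximations that do not depend on time. Finally, if $B_{5r}(x)\subset B_2(x_0)$ and $r\leq1$, then \eqref{eq-vol} gives
\[
r^2\Big(\fint_{B_{5r}(x)}f^n\Big)^{\frac1n}\leq Cr\Big(\fint_{B_2(x_0)}f^n\Big)^{\frac1n}.
\]
Hence Lemma \ref{lem-local} holds for functions independent of time with $\|f\|:=(\fint_{B_2(x_0)}f^n)^{1/n}$. The proofs of Theorems \ref{thm-WPHI} and \ref{thm-PHI} use the equation only through that lemma, so they apply unchanged.
\end{proof}

\end{document}
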